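\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ProcedureDef}{Procedure}
\newtheorem*{goal*}{Goal}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Count each mistake once:\\ Signal localization with negative outer-nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider conditional independence hypotheses tested with knockoffs at $M$ resolutions, where only the most precise discoveries are reported. The KeLP procedure of Gablenz and Sabatti controls the false discovery rate (FDR) of such a report. Its estimate of the number of false discoveries, however, includes the negative scores of every resolution in use, so one noisy location can be counted $M$ times. They asked whether non-redundancy and logical constraints allow a sharper bound. We show that they do, in finite samples, with the same scores and the same assumptions. For nested partitions, if the ancestors of every discovery also have large scores, it is enough to count the \emph{outer-nodes} among the negative scores. If there are $\nu$ of these, the estimate $(1+\varepsilon)\{\nu+9M/(4\varepsilon)\}$ gives FDR control for any fixed $\varepsilon>0$, even when all thresholds are chosen after seeing the data. For arbitrary partitions, the factor $M$ is replaced by the width of the refinement order. Explicit knockoff constructions show that these leading factors are optimal, that the additive term has the optimal order, and that the condition on ancestors cannot be dropped.
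\end{abstract}

\section{Introduction}

When the features that might explain an outcome are strongly dependent, the data may show that a region matters without revealing which of its features is responsible. Genome-wide association studies are a familiar case. At one locus the signal can be traced to a single variant, while at another it can only be attributed to a long block of correlated variants. \citet{sesia} therefore partition the genome at several resolutions and apply the knockoff filter \citep{bc,candes} to each partition. The natural summary of such an analysis is the list of outer-nodes, the rejected groups that contain no other rejected group. Control of the false discovery rate (FDR) within each resolution does not extend to this list.

Error control for outer-nodes has been studied for p-values by \citet{yekutieli} and \citet{focused}, and in a Bayesian framework by \citet{blip}. \citet{organ} take a different route and change the way discoveries are counted. For knockoffs, \citet{gs} give a general solution. Their Theorem~1, which extends a result of \citet{wr}, states that every self-consistent procedure based on relaxed e-values controls the FDR. Applied to the knockoff e-values of \citet{rb}, it yields a procedure called KeLP.

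KeLP divides the error budget among the $M$ resolutions, and each resolution pays for all of its negative scores. Discoveries and errors are thus treated differently. A location with large positive scores at all resolutions gives one discovery, while a location with large negative scores at all resolutions gives $M$ estimated errors. In their conclusion, \citet{gs} ask for bounds that reflect non-redundancy, and whether logical constraints between hypotheses can increase power. They also leave open how to choose the $2M$ tuning parameters of KeLP.

Testing with e-values has advanced considerably since then. The e-closure principle \citep{xu} enlarges the class of self-consistent rejection sets and can accommodate logical constraints; \citet{sunwang}, \citet{anchored} and \citet{bai} develop it further. What it delivers depends on the e-values supplied for the intersection hypotheses, and sums of knockoff e-values retain the division of the budget. Conditional calibration \citep{leeren} uses resampling to spend the budget of each hypothesis more fully, but does not move budget between hypotheses. Closest to our methods are the bounds of \citet{ks}, \citet{kr} and \citet{lmg}, which hold simultaneously over knockoff thresholds. These treat one vector of scores at a time and do not discount negative scores that repeat across resolutions.

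We show that redundant negative scores can be discounted in the same way as redundant discoveries. The difficulty is that knockoff scores are symmetric only within a resolution, whereas being an outer-node depends on all resolutions at once. We resolve it by bounding the number of false outer-nodes, net of the negative ones, by a sum of $M$ statistics that each involve a single resolution. These statistics are not random walks, but we prove that they obey the same maximal inequality.

Section~\ref{sec:notation} states the problem, and section~\ref{sec:hier} introduces hierarchies and treats general e-values. Section~\ref{sec:okf} contains the new filter and our main result, Theorem~\ref{thm:main}. Section~\ref{sec:sharp} shows that it is sharp and compares it with KeLP, and section~\ref{sec:more} gives two further applications. The longer proofs are in the appendices.

\section{Problem statement and notation}\label{sec:notation}

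Let $X=(X_1,\ldots,X_p)$ be the features and $Y$ the outcome. For each resolution $m\in\{1,\ldots,M\}$ we have a partition $\cA^m$ of $\{1,\ldots,p\}$ into groups. We write $\cA$ for the collection of all groups; a set that appears at two resolutions counts as two groups. The group $A$ is \emph{null} if
\[
H_A:\; Y\indep X_A\mid X_{-A}
\]
is true. A rejection set $\cR\subseteq\cA$ is \emph{non-redundant} if its groups are pairwise disjoint. With $V(\cR)$ the number of null groups in $\cR$, the FDR is $\E[V(\cR)/(1\vee|\cR|)]$.

Group knockoffs provide a score $W_A$ for every group. We use only two facts.
\begin{itemize}
\item[(S)] For each $m$, given the absolute values of the null scores at resolution $m$, the signs of those that are nonzero are independent fair coin flips.
\item[(L)] A group contained in a null group is null.
\end{itemize}
Property (S) is the usual sign symmetry of knockoff scores \citep{candes,sesia}, on which KeLP also rests. Property (L) is the weak union rule for conditional independence and always holds. The dependence between resolutions is arbitrary.

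Given thresholds $t=(t_1,\ldots,t_M)\in(0,\infty]^M$, we call $A\in\cA^m$ \emph{positive} if $W_A\ge t_m$ and \emph{negative} if $W_A\le -t_m$. Let $n_m(t)$ be the number of negative groups at resolution $m$.

KeLP fixes constants $c_m\ge0$ with $\sum_m c_m\le|\cA|$ and computes a knockoff stopping time $T_m$ at each resolution. It gives each positive $A\in\cA^m$ the value $e_A=c_m/\{1+n_m(T)\}$, and all other groups the value zero. Among the non-redundant sets that are self-consistent \citep{br,wr}, meaning that $e_A\ge|\cA|/(\alpha|\cR|)$ for all $A\in\cR$, it maximizes a weighted count $\sum_{A\in\cR}w(A)$. A typical weight is $w(A)=1/|A|$. Summing the self-consistency inequalities shows that, however KeLP is tuned,
\begin{equation}\label{eq:kelp}
\sum_{m:\ \cR\cap\cA^m\ne\varnothing}\{1+n_m(T)\}\;\le\;\alpha|\cR| .
\end{equation}
The right side of \eqref{eq:kelp} counts disjoint groups, and the left side does not. The comparable count of negative groups is
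\[
\nu_*(t)=\text{the largest number of pairwise disjoint negative groups}.
\]
The sum $\sum_m n_m(t)$ lies between $\nu_*(t)$ and $M\nu_*(t)$.

\begin{goal*}
{\em\bfseries Non-redundant estimation of false discoveries.} Under (S) and (L), control the FDR of non-redundant discoveries with an estimate whose leading term is the smallest possible multiple of $\nu_*(t)$, allowing the thresholds $t$ to depend on the data in any way.
\end{goal*}

\section{Hierarchies and self-consistency}\label{sec:hier}

A \emph{hierarchy} is a forest on $\cA$, fixed in advance, in which every group is contained in its parent, if it has one, and all children of a given group belong to a single resolution. Three examples matter to us.
\begin{itemize}
\item In the \emph{flat} hierarchy no group has a parent.
\item If each $\cA^m$ refines $\cA^{m+1}$, the \emph{nested} hierarchy links each group to the group that contains it at the next resolution.
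\item For arbitrary partitions, let the \emph{width} $d$ be the largest number of them of which none refines another. By the theorem of \citet{dilworth}, a finite partial order of width $d$ can be split into $d$ chains. The resolutions therefore split into $d$ nested sequences, and linking groups within each sequence gives a \emph{chain} hierarchy.
\end{itemize}
A null group is \emph{top null} if it has no null parent. By (L), the null groups are the disjoint union of the subtrees rooted at the top null groups. Charging errors to these roots is the device behind the familywise error control of \citet{meinshausen}. For the FDR it gives the following simple instance of e-closure. Let $R(B)$ be the number of members of $\cR$ among $B$ and its descendants.

\begin{proposition}\label{prop:e}
Suppose that $e_A\ge0$ and $\sum_{B\text{ top null}}\E[e_B]\le n$. Any procedure whose rejection set satisfies $R(B)\le\alpha|\cR|e_B/n$ for all $B\in\cA$ controls the FDR at level $\alpha$.
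\end{proposition}
\begin{proof}
Summing over the top null groups gives $V(\cR)=\sum_B R(B)\le\alpha|\cR|\sum_B e_B/n$. Divide by $1\vee|\cR|$ and take expectations.
\end{proof}

For the flat hierarchy this is Theorem~1 of \citet{gs}. For nested partitions and ordinary e-values, we may apply it to $|B|e_B$ with $n=p$, because the top null groups are disjoint. A group $B$ containing one discovery then needs $e_B\ge p/(\alpha|B||\cR|)$, a threshold that involves neither $|\cA|$ nor $M$.

For knockoffs, Proposition~\ref{prop:e} is not enough. Top null groups can occur at every resolution, and the expectations of their knockoff e-values can still add up to nearly $\sum_m c_m$. We have to work with the scores themselves.

\section{OKF: the outer-node knockoff filter}\label{sec:okf}

Fix a hierarchy and thresholds $t$. We call a group \emph{supported} if it and all of its ancestors are positive. This is a natural requirement: by (L), a discovery already asserts that all of its ancestors are non-null. A \emph{negative outer-node} is a negative group with no negative descendant, and $\nu(t)$ denotes their number. We let the analyst choose among several hierarchies after seeing the scores.

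\begin{ProcedureDef}\label{proc}
{\em\bfseries (OKF, outer-node knockoff filter)} Fix a level $\alpha\in(0,1)$, an offset $b>0$, and $K\ge1$ hierarchies, with negative outer-node counts $\nu_1,\ldots,\nu_K$. Put
\[
\kappa=1+\frac{9(1+\log K)}{4b}.
\]
A non-redundant set $\cR$ is \emph{outer-consistent} if it is empty, or if there are a hierarchy $k$ and thresholds $t$ for which all groups in $\cR$ are supported and
\begin{equation}\label{eq:okf}
\kappa\,\{\nu_k(t)+bM\}\;\le\;\alpha|\cR| .
\end{equation}
OKF reports an outer-consistent set that maximizes $\sum_{A\in\cR}w(A)$.
\end{ProcedureDef}

\begin{theorem}\label{thm:main}
Assume (S) and (L), and let
\[
\rho=\max_{k,\,t,\,\cR}\ \frac{V(\cR)}{\nu_k(t)+bM},
\]
where $\cR$ ranges over the non-redundant sets of groups that are supported in hierarchy $k$ at thresholds $t$. Then $\E[\rho\vee1]\le\kappa$. Consequently, every procedure that reports an outer-consistent set controls the FDR at level $\alpha$.
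\end{theorem}

With $K=1$ and $b=9/(4\varepsilon)$, the left side of \eqref{eq:okf} is the estimate in the abstract.

The proof is in appendix~\ref{app:main}, but the reason for the result is easy to describe. The number of leaves of a tree is one plus the sum, over its internal nodes, of the number of children minus one. Consider the subtree of a top null group $B$, and let $i(A)$ and $j(A)$ be the numbers of positive and negative children of $A$. The number of discoveries in this subtree is at most
\[
\one\{B\text{ positive}\}+\sum_A\{i(A)-1\}_+ ,
\]
and the number of negative outer-nodes in it is at least
\[
\one\{B\text{ negative}\}+\sum_A\{j(A)-1\}_+ .
\]
Each term involves a single resolution, so at fixed thresholds (S) gives the two sums the same expectation. The remaining work is to make this comparison uniform over thresholds.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(i)] For the nested hierarchy, $\nu=\nu_*$. For a chain hierarchy on arbitrary partitions of width $d$, $\nu\le d\nu_*$. With $K=1$, supported non-redundant discoveries therefore have FDR at most $\alpha$ if, whenever any are made,
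\[
\Big(1+\frac{9}{4b}\Big)\{d\,\nu_*(t)+bM\}\le\alpha|\cR| .
\]
\item[(ii)] Suppose the flat hierarchy is one of the $K$. A nonempty rejection set $\cR$ of KeLP at level $\alpha'$, with any tuning parameters, is outer-consistent whenever $\kappa(\alpha'+bM/|\cR|)\le\alpha$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) In a nested hierarchy, distinct groups that intersect are ancestor and descendant. The negative outer-nodes are therefore disjoint, and every negative group contains one of them, so $\nu=\nu_*$. For a chain hierarchy, apply this to each of the $d$ sequences.

(ii) Take $t_m=T_m$ at the resolutions used by $\cR$ and $t_m=\infty$ at the others. In the flat hierarchy all positive groups are supported, and $\nu(t)\le\alpha'|\cR|$ by \eqref{eq:kelp}.
\end{proof}

Thus, if $K$ is fixed, $b\to\infty$ and $bM=o(|\cR|)$, OKF matches KeLP tuned in hindsight, up to a factor $1+o(1)$ in the level. Proposition~\ref{prop:gap} below shows that it can gain a factor $M$.

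\noindent{\bf Remark 1}\quad The guarantee is simultaneous, so any search over thresholds is valid, whether or not it finds the optimum. For the nested hierarchy and positive weights that decrease with group size, no integer program is needed. At given thresholds, the supported groups with no supported child maximize both $|\cR|$ and the total weight.

\noindent{\bf Remark 2}\quad Unsupported groups can also be reported if their number is added to $\nu_k(t)$ in \eqref{eq:okf}. This adds at most the same amount to the numerator of $\rho$ as to its denominator, so the ratio stays below $\rho\vee1$.

\noindent{\bf Remark 3}\quad For $K=b=1$ the proof gives the better constant $(3+\sqrt5)/2$. Hence the uncorrected rule $M+\nu(t)\le\alpha|\cR|$ has FDR at most $2.62\,\alpha$, for every $M$. For a single resolution, \citet{ks} bound the same expectation by $1.93$.

\section{Sharpness and comparison with KeLP}\label{sec:sharp}

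One might hope for an exact analogue of the knockoff filter: report the outer-nodes of the positive groups whenever $1+\nu_*(t)\le\alpha|\cR|$. Corollary~\ref{cor}(i) departs from this rule through the correction terms, the support condition and the factor $d$. All three are necessary.

\begin{theorem}\label{thm:sharp}
Fix $M\ge1$ and $b>0$. Each of the following holds along a sequence of model-X problems with valid group knockoffs and knockoff scores.
\begin{enumerate}
\item[(i)] The partitions are nested, $K=1$, and for the nested hierarchy
\[
\liminf\E[\rho]\ge\max\Big\{1+\frac1{b+1},\ \frac12+\frac1b\Big\}\ge1+\frac1{2b}.
\]
\item[(ii)] The partitions are nested. At fixed thresholds the set $\cR$ of all positive groups is non-redundant, and $V(\cR)/(\nu_*+bM)\to M$ almost surely.
\item[(iii)] The partitions have any prescribed width $d\le M$. At fixed thresholds the set $\cR$ of all positive groups is non-redundant, none of its members is contained in another group, and $V(\cR)/(\nu_*+bM)\to d$ almost surely.
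\end{enumerate}
In each case, if $\lambda>0$ is smaller than the stated bound or limit and $\alpha$ is small enough, the condition $\lambda(\nu_*+bM)\le\alpha|\cR|$ does not ensure FDR control for non-redundant sets of positive groups. In cases (i) and (iii) it fails even for supported groups.
\end{theorem}

The proof is in appendix~\ref{app:sharp}. Together, Theorems~\ref{thm:main} and~\ref{thm:sharp} place the best constant for the nested hierarchy between $1+1/(2b)$ and $1+9/(4b)$, for all $M$ and $b$. In particular, a multiplier $1+\varepsilon$ requires a total offset $bM$ of order $M/\varepsilon$. Part (ii) shows that non-redundancy alone cannot remove the factor $M$: it has to be combined with the logical constraints.

\begin{proposition}\label{prop:gap}
For every $M\ge2$ and $\alpha\in(0,1)$ there is a sequence of model-X problems with nested partitions and the following properties. For each $m$, a fraction $1/M$ of the signals have positive scores exactly at the resolutions $m,\ldots,M$. With probability tending to one:
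\begin{enumerate}
\item[(i)] for the nested hierarchy and $b$ large enough, an outer-consistent set reports every signal at the finest of these resolutions;
\item[(ii)] KeLP at level $\alpha$, with any tuning parameters, reports only groups of the coarsest resolution.
\end{enumerate}
The level that KeLP needs in order to report the set in (i) is asymptotically at least $M$ times the false discovery proportion of that set.
\end{proposition}

The coarsest groups in this example can be made as large as we wish. With $w(A)=1/|A|$, the ratio of the objective values of OKF and KeLP is then unbounded.

To give a sense of scale, the analysis of height in \citet{gs} has $M=7$, $\alpha=0.1$ and $2{,}463$ discoveries. For a rejection set of that size, KeLP with equal $c_m$ tolerates $34$ negative groups per resolution. OKF with $K=1$ and $b=7$ tolerates $137$ negative outer-nodes. This is four times as many if the negative groups line up across resolutions. If they never overlap, it is fewer than the total of $238$ allowed by KeLP. Since the dependence between resolutions is unrestricted, one may encourage overlap by generating all knockoffs from common random numbers.

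\section{Additional applications}\label{sec:more}

\subsection{Simultaneous bounds on false discoveries}

Fix $y\in(1,2]$ and $\delta\in(0,1)$. Inequalities \eqref{eq:path} and \eqref{eq:avg} in appendix~\ref{app:main} show that, with probability at least $1-\delta$,
\[
V(\cR)\le y\,\nu_k(t)+M\,\frac{(y+1)^2}{4(y-1)}\Big(1+\log\frac K\delta\Big)
\]
for all $k$, all $t$ and all supported non-redundant $\cR$. This is a multi-resolution counterpart of the knockoff bound of \citet{kr}.

\subsection{Relaxed e-values for outer-nodes}

Choose $k$, $t$ and a supported non-redundant set $\cR$ from the data in any way, without imposing \eqref{eq:okf}, and define
\[
e_A=\frac{|\cA|\,\one\{A\in\cR\}}{\kappa\{\nu_k(t)+bM\}} .
\]
By Theorem~\ref{thm:main}, $\sum_{A\text{ null}}\E[e_A]\le|\cA|$, so these are relaxed e-values. They can be averaged over repeated draws of the knockoffs, as in \citet{rb}, and passed to the linear program of \citet{gs}.

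\section{Conclusion}

Non-redundancy and logical constraints, used together, allow each noisy location to be counted once. For nested partitions this removes the number of resolutions from the leading term of the estimate. For general partitions it leaves the width of the refinement order, which is the best possible factor. Shares of the error budget and stopping rules no longer have to be specified in advance.

Some questions remain. For large $b$ and $K=1$, we have located the coefficient of $1/b$ in the optimal multiplier only between $1$ and $9/4$. OKF does not dominate KeLP on every data set, because its correction matters when there are few discoveries per resolution. Finally, our results are theoretical. How much the negative scores overlap in genetic data, and how best to couple knockoffs across resolutions, are matters for empirical study.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

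\subsection{Separating the resolutions}

Fix a hierarchy and thresholds $t$. For a null group $A$ with $i$ positive and $j$ negative children, put
\[
P(A)=\big(i-1-\one\{j>0\}\big)_+,\qquad N(A)=(j-1)_+ .
\]
The indicator sharpens the count sketched in section~\ref{sec:okf} and is needed in Lemma~\ref{lem:ville}. Define
\begin{align*}
P_m&=\#\{\text{positive top null groups in }\cA^m\}+\sum P(A),\\
N_m&=\#\{\text{negative top null groups in }\cA^m\}+\sum N(A),
\end{align*}
where both sums run over the null groups $A$ whose children lie in $\cA^m$. These quantities depend only on $t_m$ and on the null scores at resolution $m$.

\begin{lemma}\label{lem:count}
For every non-redundant set $\cR$ of supported groups and every $y\ge1$,
\[
V(\cR)-y\,\nu(t)\le\sum_{m=1}^M(P_m-yN_m).
\]
\end{lemma}

\begin{proof}
Let $\sigma(A)$ be $1$, $-1$ or $0$ according as $A$ is positive, negative or neither. For null $A$, define recursively
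\[
f(A)=\one\{\sigma(A)=1\}\,(1\vee F),\qquad g(A)=\one\{\sigma(A)=-1\}\vee G,
\]
where $F$ and $G$ are the sums of $f$ and $g$ over the children of $A$. Then $g(A)$ is the number of negative outer-nodes in the subtree of $A$. Also $R(A)\le f(A)$, by induction. Indeed, if $A$ is not positive, no group in its subtree is supported. If $A$ is positive, then $\cR$ contains either $A$ and none of its descendants, or only descendants of $A$ from this subtree.

Write $\Sigma^A$ for summation over $A$ and its descendants. We first show by induction that $\Sigma^AN\le\{g(A)-1\}_+$. Let $j'$ be the number of children with $g>0$, so that $j'\ge j$. The induction hypothesis gives $\Sigma^AN\le(j-1)_++G-j'$. This is zero if $j'=0$, and at most $G-1\le g(A)-1$ otherwise, as claimed. Since a negative group has $g\ge1$, it follows that
\begin{equation}\label{eq:neg}
\one\{\sigma(A)=-1\}+\Sigma^AN\le g(A).
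\end{equation}

Next we show, again by induction, that
\begin{equation}\label{eq:diff}
f(A)-g(A)\le\sigma(A)+\Sigma^A(P-N).
\end{equation}
If $A$ is not positive, then $f(A)=0$ and \eqref{eq:diff} follows from \eqref{eq:neg} and $P\ge0$. Suppose $A$ is positive, so that $g(A)=G$. Summing \eqref{eq:diff} over its children gives $F-G\le i-j+\Delta$, where $\Delta$ is the sum of $P-N$ over the descendants of $A$.
\begin{itemize}
\item If $i=0$, then $F=0$ and $f(A)-g(A)=1-G\le1-j+\Delta\le1+P(A)-N(A)+\Delta$.
\item If $i\ge1$, then $f(A)=F$. Since $P(A)-N(A)\ge i-1-j$, we again obtain $f(A)-g(A)\le1+P(A)-N(A)+\Delta$.
\end{itemize}
This proves \eqref{eq:diff}.

Let $\nu_0\le\nu(t)$ be the sum of $g(B)$ over the top null groups $B$. Summing \eqref{eq:diff} and \eqref{eq:neg} over these groups gives
\[
V(\cR)-\nu_0\le\sum_m(P_m-N_m),\qquad -\nu_0\le-\sum_mN_m .
\]
Add $y-1$ times the second inequality to the first, and use $\nu_0\le\nu(t)$.
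\end{proof}

\subsection{A maximal inequality within one resolution}

\begin{lemma}\label{lem:ville}
Let $1<\theta\le(1+\sqrt5)/2$ and $\phi=2-\theta$. For each $m$ and each $z>1$,
\[
\Prob\Big(\max_{t_m}\ \theta^{P_m}\phi^{N_m}\ge z\Big)\le\frac1z .
\]
\end{lemma}

In the flat hierarchy this is Ville's inequality for a product martingale, as used by \citet{kr}. In general the process is not a supermartingale. We use monotonicity in the signs instead, in the spirit of the demimartingale inequalities of \citet{nw}.

\begin{proof}
Write $\theta=1+a$ and $\phi=1-a$. The range of $\theta$ ensures that
\[
\theta^2\phi-1=a(1+\theta-\theta^2)\ge0 .
\]
Condition on the absolute values of the null scores at resolution $m$. List the groups with nonzero null scores by decreasing absolute value, breaking ties in a fixed way. Let $Z_n$ be the value of $\theta^{P_m}\phi^{N_m}$ when only the first $n$ of them are counted as positive or negative, with $Z_0=1$. Every threshold corresponds to some $n$.

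Divide the groups into blocks. Each top null group is a block by itself, and the children of a null group form a block. Then $Z_n$ is a product of independent factors, one for each block. A counted top null group contributes $\theta$ or $\phi$. A block of siblings with $h$ counted members, $i$ of them positive, contributes
\[
z_h(i)=\theta^{(i-1-\one\{i<h\})_+}\,\phi^{(h-i-1)_+}.
\]
Each factor is nondecreasing in the signs, and hence so is $Z_n$.

\emph{Step 1: $\E[Z_n]\le1$.} The factor of a top null group has mean one, and $z_0=z_1=1$. For $h\ge2$ we compare $z_h(i)$ with $\theta^i\phi^{h-i}$, which has mean one. If $2\le i\le h-1$, then
\[
z_h(i)=\frac{\theta^i\phi^{h-i}}{\theta^2\phi}\le\theta^i\phi^{h-i}.
\]
Keeping only the differences at $i=h$, $i=0$ and $i=1$, we obtain
\[
2^h(\E[z_h]-1)\le-a\theta^{h-1}+a\phi^{h-1}+ha^2\phi^{h-2}.
\]
The right side is at most zero, because $\theta^{h-1}-\phi^{h-1}\ge2a(h-1)\phi^{h-2}\ge ha\phi^{h-2}$.

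\emph{Step 2: the tilted laws increase.} Let $Q_n$ be the law of the signs with density $Z_n/\E[Z_n]$. We claim that the first $n-1$ signs are stochastically larger under $Q_n$ than under $Q_{n-1}$.

Both laws are products over blocks, and they differ only on the block of the $n$th group. If this block has no earlier member, there is nothing to prove. Otherwise it is a block of siblings with $h\ge1$ earlier members. On their signs, the density of $Q_n$ with respect to $Q_{n-1}$ is proportional to
\[
r(i)=\frac{z_{h+1}(i+1)+z_{h+1}(i)}{2z_h(i)},
\]
where $i$ is the number of positive signs among them. For $h=1$ we have $r(0)=(1+\phi)/2$ and $r(1)=(\theta+1)/2$. For $h\ge2$,
\[
r(i)=\begin{cases}(1+\phi)/2,& i\le1,\\ 1,&2\le i<h,\\ (\theta+\theta^{-1})/2,& i=h.\end{cases}
\]
In both cases $r$ is nondecreasing, so $i$ is stochastically larger under $Q_n$. Under either law, the set of positive members is uniformly distributed given its size. We can therefore couple the two sets as initial segments of a single random ordering, with the one under $Q_n$ containing the other. This proves the claim.

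\emph{Step 3: first passage.} Let $\tau$ be the first $n$ with $Z_n\ge z$. The event $\{\tau\le n-1\}$ is increasing in the first $n-1$ signs. By steps 1 and 2,
\[
z\,\Prob(\tau=n)\le\E[Z_n\one\{\tau=n\}]\le Q_n(\tau=n)\le Q_n(\tau\le n)-Q_{n-1}(\tau\le n-1).
\]
The sum over $n$ telescopes and is at most one.
\end{proof}

\subsection{Combining the resolutions}

For $y\in(1,2]$, let $D_m(y)$ be the maximum of $P_m-yN_m$ over $t_m$ and over the $K$ hierarchies. It is nonnegative, as $t_m=\infty$ is allowed. Let $\bar D(y)$ be the average of $D_1(y),\ldots,D_M(y)$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:path}
V(\cR)\le y\,\nu_k(t)+M\bar D(y)
\end{equation}
for all $k$, $t$ and $\cR$ in the definition of $\rho$.

Put $s=4(y-1)/(y+1)^2\le4/9$. From $\cosh x\le e^{x^2/2}$ we get
\[
e^s+e^{-ys}=2e^{-(y-1)s/2}\cosh\{(y+1)s/2\}\le2 .
\]
Lemma~\ref{lem:ville} applies with $\theta=e^s$, since $e^{4/9}<1.6$, and the last display says that $\phi\ge e^{-ys}$. A union bound over the hierarchies gives $\Prob\{D_m(y)\ge x\}\le Ke^{-sx}$ for $x\ge0$. For $x\ge1/s$, Markov's inequality and convexity yield
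\begin{equation}\label{eq:avg}
\Prob\{\bar D(y)>x\}\le s\,\E\big[(\bar D(y)-x+1/s)_+\big]\le s\max_m\E\big[(D_m(y)-x+1/s)_+\big]\le Ke^{1-sx}.
\end{equation}
For $x<1/s$ the final bound holds trivially. No assumption on the joint law of the $D_m(y)$ is used here; the factor $e$ is the one known from geometric averaging of dependent p-values \citep{vw}.

By \eqref{eq:path}, $\rho>y$ implies $\bar D(y)>yb$. Since $sy\ge8(y-1)/9$ on $(1,2]$,
\[
\Prob(\rho>y)\le1\wedge Ke^{1-8b(y-1)/9},\qquad 1<y\le2 .
\]
Inequality \eqref{eq:path} with $y=2$ also gives $\rho\le2\vee\{\bar D(2)/b\}$. By convexity,
\begin{equation}\label{eq:tail}
\E[(\rho-2)_+]\le\max_m\E\big[(D_m(2)/b-2)_+\big]\le\int_2^\infty\big(1\wedge Ke^{-4by/9}\big)\,dy .
\end{equation}
Now $\E[\rho\vee1]=1+\int_1^2\Prob(\rho>y)\,dy+\E[(\rho-2)_+]$. Changing variables, we find
\[
\E[\rho\vee1]\le1+\frac9{8b}\,\Phi\Big(\frac{8b}9\Big),\qquad
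\Phi(x)=\int_0^x\big(1\wedge Ke^{1-v}\big)\,dv+2\int_x^\infty\big(1\wedge Ke^{-v}\big)\,dv .
\]
The function $\Phi$ decreases up to $\log(2K)$ and increases afterwards. Its values at the ends are $\Phi(0)=2(1+\log K)$ and $\Phi(\infty)=2+\log K$. Hence $\Phi\le2(1+\log K)$ and $\E[\rho\vee1]\le\kappa$.

Every outer-consistent set satisfies $V(\cR)/(1\vee|\cR|)\le\alpha\rho/\kappa$. Taking expectations proves FDR control. \qed

For Remark~3, let $K=b=1$ and $\theta=(1+\sqrt5)/2$, so that $\phi=\theta^{-2}$. The variable $D_m(2)$ is an integer, and Lemma~\ref{lem:ville} gives $\Prob\{D_m(2)\ge j\}\le\theta^{-j}$. The first inequality in \eqref{eq:tail} then yields $\E[\rho]\le2+\sum_{j\ge3}\theta^{-j}=(3+\sqrt5)/2$.

\section{Proofs for section \ref{sec:sharp}}\label{app:sharp}

\subsection{A family of knockoff problems}

All our examples have a single observation. The features $X_{\ell,j}$ are independent and uniform on $\{-1,1\}$, and are indexed by a locus $\ell$ and a position $j\in\{1,\ldots,M\}$. The outcome $Y$ lists the values of a fixed subset of the features, which we call revealed. A group is null exactly when it contains no revealed feature.

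At resolution $m$, the positions $1,\ldots,m$ of locus $\ell$ form a group $A_{\ell,m}$. All other groups are singletons with score zero. These partitions are nested.

The knockoff $\widetilde X^m$ is obtained from $X$ by negating position $m$ in every locus. It is a function of $X$, and swapping any set of features with their knockoffs preserves the joint law, so it is a valid group knockoff. We use scores
\[
W_{A_{\ell,m}}=\tfrac12\big(X_{\ell,m}-\widetilde X^m_{\ell,m}\big)\,u_{\ell,m}=X_{\ell,m}\,u_{\ell,m},
\]
where $u_{\ell,m}$ is a function of $Y$ and $(X+\widetilde X^m)/2$. Swapping a group negates its score and leaves the other scores of that resolution unchanged, so these are valid knockoff scores.

Thus $u_{\ell,m}$ may be any function of $Y$ and of the features at positions other than $m$. In particular, if $X_{\ell,m}$ is revealed, we can make $W_{A_{\ell,m}}=1$.

\subsection{Proof of Theorem \ref{thm:sharp}}

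(i) Take loci $\ell=(i,m)$ with $i\le n$ and $m\le M$, and put $\xi_i=\prod_{m=1}^MX_{(i,m),m}$. The $\xi_i$ are independent fair signs. In locus $(i,m)$, reveal the positions above $m$. Give $A_{\ell,m}$ the score $\xi_i/i$, its ancestors the score $1$, and its descendants the score $0$.

Let $S_h^+$ and $S_h^-$ count the positive and negative signs among $\xi_1,\ldots,\xi_h$. With all thresholds equal to $1/h$, there are $MS_h^+$ disjoint supported null groups and $MS_h^-$ negative outer-nodes. By monotone convergence,
\[
\liminf_{n\to\infty}\E[\rho]\ge\E[\rho_\infty],\qquad\text{where }\rho_\infty=\sup_{h\ge1}\frac{S_h^+}{S_h^-+b}.
\]
The law of large numbers gives $\rho_\infty\ge1$. The length of the initial run of positive signs has mean one and is zero with probability $1/2$. Therefore $\E[\rho_\infty]\ge1/2+1/b$.

For the other bound, fix $y>1$ and put $s=1-1/y$. The quantity $e^s+e^{-ys}=e^{1-1/y}+e^{1-y}$ equals $2$ at $y=1$. It is nondecreasing in $y$, because $y-1/y\ge2\log y$. Hence $\exp\{s(S_h^+-yS_h^-)\}$ is a submartingale, and it tends to zero almost surely. Stopped when $S_h^+-yS_h^-$ first reaches or exceeds $yb$, it is bounded by $e^{s(yb+1)}$. Optional stopping gives
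\[
\Prob(\rho_\infty\ge y)\ge e^{-s(yb+1)}\ge e^{-(y-1)(b+1)} .
\]
Integrating over $y>1$ yields $\E[\rho_\infty]\ge1+1/(b+1)$. This bound is at least $1+1/(2b)$ when $b\ge1$, and the previous one is when $b\le1$.

(ii) We adapt the strategy of the hat puzzle of \citet{ebert}. Take $n$ loci, reveal nothing, set all thresholds to $1$, and let
\[
u_{\ell,m}=\one\{X_{\ell,j}=-1\text{ for all }j\ne m\}.
\]
With probability $2^{-M}$, all $M$ groups $A_{\ell,m}$ of a locus are negative, and the locus contributes one to $\nu_*$. With probability $M2^{-M}$, exactly one of them is positive and the others have score zero. Otherwise all scores are zero. The claim follows from the law of large numbers.

(iii) Give each locus the positions $0,1,\ldots,d$. For $m\le d$, let $A_{\ell,m}$ consist of the positions $0$ and $m$, all other groups being singletons with score zero. Define the knockoffs and scores as in (ii), using the positions $1,\ldots,d$. Let the remaining $M-d$ partitions consist of singletons with score zero.

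The width is $d$, and no $A_{\ell,m}$ is contained in another group. The groups $A_{\ell,m}$ of a locus share the position $0$, so the locus contributes at most one to $\nu_*$. The calculation in (ii) now gives the limit $d$.

For the last assertion, fix $n$ so large that the relevant ratio $V/(\nu_*+bM)$ has expectation greater than $\lambda$. In (i) we use the thresholds and the set of null groups that maximize the ratio. In (ii) and (iii), such an $n$ exists by Fatou's lemma.

Add sufficiently many fully revealed loci whose groups $A_{\ell,m}$ have score $1$. Complete the set of null groups with true discoveries from these loci, so that $|\cR|=\lceil\lambda(\nu_*+bM)/\alpha\rceil$. This is possible for small $\alpha$, because $V$ and $\nu_*$ are bounded. As $\alpha\to0$,
\[
\mathrm{FDR}/\alpha\to\lambda^{-1}\,\E\big[V/(\nu_*+bM)\big]>1 .
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:gap}}

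Choose $\beta>0$ such that
\[
\frac{\beta}{M+\beta}<\alpha<\frac{\beta}{M-1+\beta}.
\]
For each $m$, take $n$ signal loci in which the positions $m,\ldots,M$ are revealed. In these loci, $A_{\ell,j}$ has score $1$ for $j\ge m$ and score $0$ for $j<m$. Add $2\lceil\beta n\rceil$ null loci, in which every $A_{\ell,m}$ has the score $\prod_jX_{\ell,j}$.

With all thresholds equal to $1$, each $n_m$ and also $\nu$ are equal to the number of negative null loci. This number and the number of positive null loci are both $(\beta+o(1))n$.

Reporting the smallest positive group of each locus that has one gives a supported non-redundant set of size $(M+\beta+o(1))n$. Its false discovery proportion tends to $\beta/(M+\beta)$. If $b$ is so large that $\kappa\beta/(M+\beta)<\alpha$, the set satisfies \eqref{eq:okf} with probability tending to one. This proves (i).

Suppose KeLP reports groups at $q\ge1$ resolutions, the coarsest of which is $m$. It makes at most $(m+\beta+o(1))n$ discoveries, so \eqref{eq:kelp} requires
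\[
\frac{q\beta}{m+\beta}\le\alpha+o(1).
\]
If $m<M$ or $q\ge2$, the left side is at least $\beta/(M-1+\beta)>\alpha$. Hence $q=1$ and $m=M$, which proves (ii). The set in (i) has $q=m=M$, so KeLP would need a level of at least $M\beta/(M+\beta)-o(1)$ to report it.

Finally, the argument is unchanged if we enlarge the coarsest groups with features that enter neither $Y$ nor any score and are singletons at the other resolutions. \qed

\end{document}
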